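# Complete synchronization of a forced chain of reactively coupled van der Pol oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chain of $N$ van der Pol oscillators with weak reactive coupling $\varepsilon$ and a harmonic force at one end is studied analytically. Inside the locking band we find all locked states, a stability criterion, and explicit saddle-node and Andronov–Hopf boundaries. Previously only $N=2$ had been treated, with the Andronov–Hopf lines computed numerically. For $N\ge3$ a new threshold of order $\varepsilon^{3/2}$ appears. For a homogeneous chain at resonance it is asymptotically $2\sqrt2\cos(\pi/N)\,\varepsilon^{3/2}$, uniformly in $N$. At resonance, a force of this order also entrains the chain from almost all initial phases.

## 1. Introduction

A periodic signal applied to one of several coupled self-oscillators may impose its frequency on all of them [1]. For dissipative coupling this effect is well understood in the phase approximation. The complete synchronization region of two forced oscillators was found in [2]. Beating regimes and a chain of three oscillators were examined in [3]. For an autonomous chain of phase oscillators, the unstable directions of the locked states were counted in [4].

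Reactive coupling, which occurs in ion traps and nanomechanical arrays [5], is harder to analyze. It locks two oscillators only in the second order [6]. For longer chains the first-order phase equations are conservative [7], and the second-order terms were studied for three autonomous oscillators in [8]. A forced reactive pair was simulated in [9].

The closest earlier work is that of Kuznetsov, Turukina, Chernyshov and Sedova [10]. They formally derived a phase model for two oscillators under a force of order $\varepsilon^2$. They obtained its saddle-node lines analytically, and its Andronov–Hopf lines and codimension-two points numerically. We know of no corresponding result for a longer forced chain. The present paper addresses four questions:

- Which locked states does a chain of arbitrary length have?
- Which of them are stable, and through which bifurcations is stability lost?
- How does the synchronization threshold depend on the length of the chain?
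- When does the force entrain the chain regardless of the initial phases?

We work with the full amplitude equations, allow any force up to order $\varepsilon$, and then carry the results over to the van der Pol equations. The main tool is a balance identity in which the force appears as a damping term at one end of a nearly conservative chain.

## 2. Amplitude equations of the forced chain

Consider the system

$$
\ddot x_j-(\lambda-x_j^2)\dot x_j+(1+\lambda\Delta_j)x_j+\lambda\sum_{l\sim j}k_{jl}(x_j-x_l)=2\lambda^{3/2}F\delta_{j1}\cos\omega t,\qquad j=1,\dots,N. \tag{1}
$$

The sum runs over the neighbours of $j$ in the chain, $k_{j,j+1}=k_{j+1,j}=k_j>0$, and $\omega=1+\lambda\Omega$. The model of [10] is the case $N=2$, $\Delta_{1,2}=\mp\Delta/2$, $k_1=\varepsilon$, with normalized signal amplitude $B=2F$.

Put $x_j=\sqrt\lambda\,(a_je^{i\omega t}+\mathrm{c.c.})$ and $\dot x_j=\sqrt\lambda\,(i\omega a_je^{i\omega t}+\mathrm{c.c.})$. Averaging gives, in the time $\tau=\lambda t/2$,

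$$
a_j'=(1-|a_j|^2+i\nu_j)a_j-i(k_{j-1}a_{j-1}+k_ja_{j+1}),\qquad \nu_j=\Delta_j-2\Omega+\sum_{l\sim j}k_{jl}. \tag{2}
$$

The force is represented here by a fictitious element $a_0\equiv1$ with $k_0=F$, and $k_N=0$. Write

$$
a_j=r_je^{i\psi_j},\quad R_j=r_j^2,\quad \theta_j=\psi_j-\psi_{j+1},\quad C_j+iJ_j=k_jr_jr_{j+1}e^{i\theta_j}.
$$

Then (2) becomes

$$
\tfrac12R_j'=R_j(1-R_j)+J_{j-1}-J_j,\qquad R_j\psi_j'=\nu_jR_j-C_{j-1}-C_j. \tag{3}
$$

Thus $J_j$ is the energy flux from element $j$ to element $j+1$, and $P=J_0$ is the power supplied by the force.

The relevant combinations of the detunings are the alternating sums

$$
\sigma_j=\nu_{j+1}-\nu_{j+2}+\dots\pm\nu_N,\qquad j=0,\dots,N-1 .
$$

We assume weak coupling and forcing:

$$
k_j=\varepsilon\kappa_j\ \ (1\le j<N),\qquad \sigma_j=\varepsilon c_j\ \ (0\le j<N),\qquad 0<F\le\bar\kappa\varepsilon . \tag{4}
$$

Here $\bar\kappa$ is any fixed number and $\varepsilon$ is sufficiently small. Except in Section 5.1, constants may depend on $N$, $\bar\kappa$, $\kappa_j$ and $c_j$. An equilibrium is called stable if all its eigenvalues have negative real parts, and unstable if one has a positive real part.

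## 3. Equilibrium states. Saddle-node bifurcations

Complete synchronization corresponds to a stable equilibrium of (2). At any equilibrium, the equation for the largest amplitude shows that all $r_j\le2$. Hence $r_j|1-r_j^2|=O(\varepsilon)$ for every $j$. If some $r_j$ is close to zero, the Jacobian has an eigenvalue close to $+1$. We therefore consider only equilibria with all $r_j=1+O(\varepsilon)$, and call them *locked states*.

By (3), the locked states are the solutions of

$$
R_j=\tfrac12+\sqrt{\tfrac14+J_{j-1}-J_j},\qquad C_j=\sum_{l>j}(-1)^{l-j-1}\nu_lR_l,\qquad C_j^2+J_j^2=k_j^2R_jR_{j+1}. \tag{5}
$$

Since $C_j=\varepsilon c_j+O(\varepsilon^2)$, there are none if $|c_j|>\kappa_j$ for some $j\ge1$. From now on we stay inside the *locking band*

$$
|c_j|<\kappa_j,\qquad j=1,\dots,N-1 .
$$

Choose signs in $s_j=\pm(\kappa_j^2-c_j^2)^{1/2}$ for $1\le j<N$, and put $s_0=s_N=0$. We call each of the $2^{N-1}$ choices a *branch*.

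Regard $P$, with $|P|\le2\bar\kappa\varepsilon$, as a parameter in place of $F$. For $j\ge1$ the last equation of (5) reads

$$
J_j/\varepsilon=\pm\big[\kappa_j^2R_jR_{j+1}-(C_j/\varepsilon)^2\big]^{1/2}.
$$

At $\varepsilon=P=0$ the right side equals $s_j$ and does not depend on the unknowns $J_l/\varepsilon$. The implicit function theorem gives a unique solution on each branch. For this solution $R_j$, $C_j/\varepsilon$ and $J_j/\varepsilon$ ($j\ge1$), as well as $C_0/\varepsilon$, are analytic in $(\varepsilon,P)$, and

$$
J_j=\varepsilon s_j+O(\varepsilon^2),\qquad R_j=1+J_{j-1}-J_j+O(\varepsilon^2).
$$

The remaining equation, with $j=0$, is

$$
F^2=\Phi(P),\qquad \Phi=(C_0^2+P^2)/R_1 .
$$

The elimination is regular. So for $F>0$ the Jacobian of (2) is singular exactly when $\Phi_P=0$.

We have $\partial_PR_1=1+O(\varepsilon)$, $\partial_PC_0=\nu_1+O(\varepsilon^2)$ and $\nu_1=\varepsilon(c_0+c_1)$. Therefore

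$$
\Phi_{PP}=2+O(\varepsilon),\qquad \Phi_P(0)=\varepsilon^2c_0(c_0+2c_1)+O(\varepsilon^3).
$$

Thus $\Phi$ is strictly convex. It takes its minimum $F_{SN}^2$ at

$$
P_{SN}=-\tfrac12\varepsilon^2c_0(c_0+2c_1)+O(\varepsilon^3). \tag{6}
$$

Also $\Phi_P(0)=O(\varepsilon|C_0(0)|)$, so $F_{SN}^2=\Phi(0)(1+O(\varepsilon^2))$. Substituting the expansion of $R_j$ into $\Phi(0)$, we obtain the following result.

**Theorem 1.** *On each branch there is no locked state for $F<F_{SN}$, and there are exactly two for $F>F_{SN}$, where*

$$
F_{SN}=\Big|\big(1+\tfrac12\varepsilon s_1\big)\sigma_0+\varepsilon\sum_{j=1}^{N-1}(-1)^js_j(\nu_j+\nu_{j+1})\Big|+O(\varepsilon^3). \tag{7}
$$

*The two states have opposite signs of $W=P-P_{SN}$, and*

$$
W^2=(F^2-F_{SN}^2)(1+O(\varepsilon)). \tag{8}
$$

*They merge in a fold at $W=0$, and only there is the Jacobian singular.*

The signal frequency enters $\sigma_0$ only when $N$ is odd. To leading order, the existence region in the $(\Omega,F)$ plane is therefore a wedge cut off by the locking band for odd $N$. For even $N$ it is a band with a constant amplitude threshold.

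## 4. Stability of the locked states. Andronov–Hopf bifurcations

### 4.1. The balance identity

Perturb a locked state by $\delta a_j=a_j(\rho_j+i\phi_j)$, with $\rho_0=\phi_0=0$. For $0\le j<N$ put

$$
\eta_j=\phi_j-\phi_{j+1},\qquad y_j=J_j\eta_j,\qquad q_j=C_j(\rho_j-\rho_{j+1}),
$$

and let $y_N=q_N=0$. Linearizing (3) and using the equilibrium equations gives

$$
\begin{aligned}
R_j\rho_j'&=-2R_j^2\rho_j+J_{j-1}(\rho_{j-1}-\rho_j)+J_j(\rho_j-\rho_{j+1})+C_{j-1}\eta_{j-1}-C_j\eta_j,\\
R_j\phi_j'&=y_{j-1}+y_j+q_j-q_{j-1}.
\end{aligned} \tag{9}
$$

This system has $N$ eigenvalues close to $-2$ and $N$ eigenvalues of order $\varepsilon$. The invariant subspace of the latter is a graph over $\eta$, analytic in $(\varepsilon,P)$. The first line of (9) shows that on this subspace

$$
\rho_j=\tfrac12\varepsilon(c_{j-1}\eta_{j-1}-c_j\eta_j)+O(\varepsilon^2|\eta|),\qquad c_N=0.
$$

Let $\mathsf c=\operatorname{diag}(c_0,\dots,c_{N-1})$. Let $L$ be the tridiagonal matrix with diagonal $(1,2,\dots,2)$ and off-diagonal entries $-1$. Then $q=-\frac12\varepsilon^2\mathsf cL\mathsf c\,\eta+O(\varepsilon^3|\eta|)$.

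Put $b_j=1/R_j$ for $j\ge1$, and $b_0=0$. Stability is decided by the $N\times N$ system $\eta'=M\eta$, where

$$
(M\eta)_j=b_jy_{j-1}-b_{j+1}y_{j+1}+(b_j-b_{j+1})y_j-\tfrac12\varepsilon^2(L\mathsf cL\mathsf c\,\eta)_j+O(\varepsilon^3|\eta|). \tag{10}
$$

Suppose $M\eta=\mu\eta$. Multiply (10) by $\bar y_j$, sum over $j$, and take the real part. The first two terms drop out, and we get

$$
\operatorname{Re}\mu\sum_{j=0}^{N-1}J_j|\eta_j|^2=-b_1|y_0|^2+\sum_{j=1}^{N-1}(b_j-b_{j+1})|y_j|^2-\tfrac12\varepsilon^2\operatorname{Re}\,(y^*L\mathsf cL\mathsf c\,\eta)+O(\varepsilon^4|\eta|^2). \tag{11}
$$

If all $C_j$ vanish, the last two terms in (10) and in (11) are absent exactly.

The force contributes the damping $-b_1P^2|\eta_0|^2$ to (11), and the other terms are $O(\varepsilon^3|\eta|^2)$. This is the origin of the scale $\varepsilon^{3/2}$.

### 4.2. Large supplied power

Define $M_1$ by $(M_1\eta)_0=-y_0-y_1$ and $(M_1\eta)_j=y_{j-1}-y_{j+1}$ for $j\ge1$. Then $M-M_1=O(\varepsilon^2)$. Let $(\mu,\eta)$ be an eigenpair of $M_1+\beta(M-M_1)$, where $0\le\beta\le1$.

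Here $\mu=O(\varepsilon)$, while $|J_j|\ge\mathrm{const}\cdot\varepsilon$ for $j\ge1$. Solving the rows successively for $\eta_1,\eta_2,\dots$ gives $|\eta|\le\mathrm{const}\,(|\eta_0|+\varepsilon|\eta|)$, and hence $|\eta|\le\mathrm{const}\,|\eta_0|$. The computation that led to (11) now gives

$$
\operatorname{Re}\mu\sum J_j|\eta_j|^2\le-(P^2-\mathrm{const}\cdot\varepsilon^3)|\eta_0|^2 .
$$

If $|W|\ge K_0\varepsilon^{3/2}$ with $K_0$ large, the right side is negative. So no eigenvalue meets the imaginary axis during this deformation.

The same holds for $M_1-\beta\operatorname{diag}(J_j)$ with $\beta>0$, since the right side is then $-|y_0|^2-\beta|y|^2$. As $\beta\to\infty$, the eigenvalues divided by $\beta$ tend to $-J_j$. This is the usual inertia argument [11]. Since $F_{SN}^2=\sigma_0^2+O(\varepsilon^3)$ on every branch, we have proved:

**Theorem 2.** *A locked state with $|W|\ge K_0\varepsilon^{3/2}$ is hyperbolic. Its number of unstable directions equals the number of negative fluxes among $J_0,\dots,J_{N-1}$.*

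*In particular, there is a constant $K_1$ such that for $F^2\ge\sigma_0^2+K_1\varepsilon^3$ the chain has exactly $2^N$ locked states, of which $\binom Nm$ have $m$ unstable directions. The only stable state is the one in which energy flows away from the forced end through every link.*

### 4.3. Small supplied power

It remains to treat $P=\varepsilon^{3/2}z$ with $z$ bounded. The matrix $M/\varepsilon$ is analytic in $(\sqrt\varepsilon,z)$. At $\varepsilon=0$ it becomes the matrix $A$ given by

$$
(A\eta)_j=s_{j-1}\eta_{j-1}-s_{j+1}\eta_{j+1},\qquad s_{-1}=0 .
$$

The zeroth column of $A$ vanishes. Substituting $s_j\eta_j=(-i)^jv_j$ for $j\ge1$, we see that its spectrum consists of $0$ and the numbers $i\alpha$, where

$$
\alpha v_j=s_j(v_{j-1}+v_{j+1}),\qquad j=1,\dots,N-1,\qquad v_0=v_N=0. \tag{12}
$$

If (12) has a non-real eigenvalue, the state is unstable.

Suppose that the eigenvalues are real and simple. This always holds when the $s_j$ have the same sign, because (12) is then similar to a symmetric Jacobi problem. The eigenvalues are $\pm\alpha_m$, with $\alpha_m>0$ and $1\le m\le\lfloor(N-1)/2\rfloor$. For even $N$ there is also the eigenvalue $0$, with eigenvector $v^0=(1,0,-1,0,\dots)$. Normalize the real eigenvector $v^m$ by $v^m_1=\alpha_m$, which corresponds to $\eta_0=1$.

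Put $\ell_j=2s_j-s_{j-1}-s_{j+1}$ and $u_j=c_jv_j/s_j$, with $u_0=u_N=0$. Define

$$
D(v)=\sum_{j=1}^{N-1}\frac{v_j^2}{s_j},\qquad
H(v)=\sum_{j=1}^{N-1}\Big[\ell_jv_j^2-2c_ju_jv_j-\tfrac12c_j(v_{j+1}-v_{j-1})(u_{j+1}-u_{j-1})\Big], \tag{13}
$$

$$
D_m=D(v^m),\qquad h_m=H(v^m),\qquad g=H(v^0)/D(v^0).
$$

The denominators are nonzero. Indeed, $(v_j/s_j)$ is the left eigenvector of (12), and the eigenvalues are simple.

**Oscillatory modes.** We evaluate (11) for the eigenvalue $\mu_m$ close to $i\varepsilon\alpha_m$. For $j\ge1$ we have $b_j-b_{j+1}=\varepsilon\ell_j+O(\varepsilon^{3/2})$. For the vector $Y_j=(-i)^jv_j$,

$$
(LY)_j=(-i)^j\big[2v_j+i(v_{j+1}-v_{j-1})\big],\qquad j\ge1,
$$

and $L\mathsf c\eta$ has the same form with $u$ in place of $v$, apart from the entry $c_0\eta_0$. The terms of $\operatorname{Re}(Y^*L\mathsf cL\mathsf c\,\eta)$ that contain $c_0$ add up to $c_0(v_1u_1-c_1v_2)$. This vanishes, since $v_1=\alpha$ and $\alpha v_1=s_1v_2$. The remaining terms give $H$, so

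$$
\operatorname{Re}\mu_m=\frac{\varepsilon^2}{D_m}\big(h_m-z^2+O(\sqrt\varepsilon)\big). \tag{14}
$$

The remainder is analytic in $(\sqrt\varepsilon,z)$, so (14) may be differentiated in $z$.

**Slow modes.** One more eigenvalue remains for odd $N$, and two for even $N$. By Theorem 1, $\det(-M)$ vanishes only at $W=0$. Its sign for large $|W|$ is known from Theorem 2. The product of the numbers $-\mu$ over the remaining eigenvalues therefore has the sign of $s_1\cdots s_{N-1}W$.

For even $N$ we also need the sum $\Sigma$ of these two eigenvalues. Let primes on matrices denote deletion of row and column $0$, and put $G=\operatorname{diag}(s_j\ell_j)-\frac12L'\mathsf c'L'\mathsf c'$. We have

$$
\operatorname{tr}(L\mathsf cL\mathsf c)=c_0(c_0+2c_1)+\operatorname{tr}(L'\mathsf c'L'\mathsf c').
$$

Hence (6) and (10) give $\operatorname{tr}M=-W+\varepsilon^2\operatorname{tr}G+O(\varepsilon^{5/2})$.

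The right and left eigenvectors of $A'$ are $\eta$ and $Y^*$. They satisfy $Y^*\eta=D(v)$ and $\operatorname{Re}(Y^*G\eta)=H(v)$. Computing the trace in this basis gives $\operatorname{tr}G=g+2\sum_mh_m/D_m$. We subtract the contributions (14) and use $W^2/\varepsilon=O(\sqrt\varepsilon\,|W|)$ to obtain

$$
\Sigma=-W\big(1+O(\sqrt\varepsilon)\big)+\varepsilon^2\big(g+O(\sqrt\varepsilon)\big). \tag{15}
$$

By analyticity, $\partial\Sigma/\partial W=-1+O(\sqrt\varepsilon)$. This completes the proof of the criterion.

**Theorem 3.** *Let $|W|\le K\varepsilon^{3/2}$, with any fixed $K$. If (12) has a non-real eigenvalue, the state is unstable. If its eigenvalues are real and simple, the state is stable if and only if*

*(a) $s_1\cdots s_{N-1}W>0$;*

*(b) $D_m(W^2-\varepsilon^3\tilde h_m)>0$ for every $m$;*

*(c) $W>\varepsilon^2\tilde g$ when $N$ is even.*

*Here $\tilde h_m=h_m+O(\sqrt\varepsilon)$ and $\tilde g=g+O(\sqrt\varepsilon)$. Suppose that (c), or one inequality (b) with $h_m>0$, becomes an equality while the other conditions hold. Then a simple pair of eigenvalues crosses the imaginary axis transversally as $W$ varies, so an Andronov–Hopf bifurcation occurs.*

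Theorems 2 and 3 together cover all amplitudes $F\le\bar\kappa\varepsilon$.

Take the branch with all $s_j>0$, where all $D_m>0$, and let $h=\max_mh_m$. If $h>0$, then by (8) synchronization on this branch is lost on the Andronov–Hopf line

$$
F^2=F_{SN}^2+h\varepsilon^3+O(\varepsilon^{7/2}). \tag{16}
$$

Now let $h<0$ or $N=2$. The boundary is the fold $F=F_{SN}$ if $N$ is odd or $g<0$. If $N$ is even and $g>0$, it is the Andronov–Hopf line $F^2=F_{SN}^2+g^2\varepsilon^4+O(\varepsilon^{9/2})$.

### 4.4. Two and three oscillators

For $N=2$ and $\kappa_1=1$, put $s_1=\sin\vartheta$ and $c_1=\cos\vartheta=1-(2\Omega-\Delta/2)/\varepsilon$. When $\Delta=O(\varepsilon^2)$, formula (7) gives

$$
F_{SN}=|\Delta+\varepsilon^2\sin2\vartheta|+O(\varepsilon^3),
$$

which is the saddle-node line of [10]. Condition (b) is empty, and $g=-2\cos2\vartheta$. The Andronov–Hopf lines, obtained numerically in [10], are therefore

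$$
B^2=4(\Delta+\varepsilon^2\sin2\vartheta)^2+16\varepsilon^4\cos^22\vartheta+O(\varepsilon^{9/2}),\qquad \sin\vartheta\cos2\vartheta<0 .
$$

To leading order they meet the folds at $\Omega=\Delta/4+\frac\varepsilon2(1\pm1/\sqrt2)$. For $\varepsilon=0.3$, $\Delta=0.05$ and $\Omega=0.15$, the leading terms give $B\approx0.38$. At these parameters, [10] reports a stable equilibrium for $B=0.5$ and an unstable focus for $B=0.355$.

For $N=3$ we have $\alpha^2=s_1s_2$, so the branches with $s_1s_2<0$ are unstable. On the other two branches $v=(\alpha_1,s_2)$, $D_1=2s_2$ and $h_1=s_2\chi$, where

$$
\chi=2(s_1^2-s_1s_2+s_2^2)-(2c_1^2+c_1c_2+2c_2^2).
$$

If $\chi>0$, the only stable locked state is the one above the line (16). If $\chi<0$, the branch $s_1,s_2>0$ is stable for all $W>0$. In this case a second stable state exists on the branch $s_1,s_2<0$, for $W>0$ and $W^2<\varepsilon^3(|s_2\chi|+O(\sqrt\varepsilon))$.

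## 5. Regimes at resonance

We now take all $\nu_j=0$, so that the partial frequency of every oscillator matches the signal frequency. Then $c_j=0$ and $F_{SN}=0$.

### 5.1. The threshold for chains of any length

Let all $k_j=\varepsilon$ for $1\le j<N$, let $N\ge3$, and let $0<F\le\varepsilon$. On the branch $s_j=1$ we have $\alpha_m=2\cos(m\pi/N)$ and $h_m=v_1^2+v_{N-1}^2=2\alpha_m^2$. For fixed $N$, formula (16) gives the threshold $2\sqrt2\cos(\pi/N)\varepsilon^{3/2}$.

That derivation does not apply to long chains at fixed $\varepsilon$, because the frequencies $\alpha_m$ crowd together. We give another one, in which all constants are absolute.

The state has the form $a_j=(-i)^jr_j$, where

$$
r_j^3-r_j=\varepsilon(r_{j-1}-r_{j+1}).
$$

In this equation only, $r_0$ stands for $F/\varepsilon$ and $r_{N+1}=0$. Inverting $r^3-r$ near $r=1$ turns it into a contraction in the maximum norm. The solution obeys $|r_j-1|\le\varepsilon(|r_{j-1}-1|+|r_{j+1}-1|)$, and so by induction

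$$
|r_j-1|\le(2\varepsilon)^{\min(j,\,N+1-j)} . \tag{17}
$$

In particular, $b_1=1+\varepsilon-F+O(\varepsilon^2)$ and $b_N=1-\varepsilon+O(\varepsilon^2)$.

All $C_j$ vanish, so the amplitude perturbations in (9) decouple, and they decay by Gershgorin's theorem. For an eigenvalue $\mu=\varepsilon\zeta$ of $M$, the same theorem shows that $\zeta$ is bounded. With $d_j=\min(j,N-j)$, the rows of (10) become

$$
(\mu+b_1P)y_0=-b_1Py_1,\qquad y_{j+1}-y_{j-1}+\zeta y_j=e_j\quad(1\le j<N), \tag{18}
$$

where $|e_j|\le\mathrm{const}\,(2\varepsilon)^{d_j}(|y_{j-1}|+|y_j|+|y_{j+1}|)$.

We consider two cases:

1. $\operatorname{Re}\zeta\ge0$;
2. $|\zeta|\ge\frac12$ and $F\le3\varepsilon^{3/2}$.

In both cases $|y_0|\le|y_1|$. Hence $y_1\ne0$, and we set $y_1=1$. Running the recurrence from the nearer end gives $|y_j|\le\mathrm{const}\cdot\Lambda^{d_j}(1+|y_{N-1}|)$, with an absolute constant $\Lambda$.

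The quantity $T_j=y_j^2+\zeta y_jy_{j-1}-y_{j-1}^2$ satisfies

$$
T_{j+1}=-T_j+e_j(y_{j-1}+y_{j+1}),\qquad T_1=1+\zeta y_0-y_0^2,\qquad T_N=-y_{N-1}^2 .
$$

The error terms are bounded by two geometric series with total $O(\varepsilon)(1+|y_{N-1}|^2)$. Therefore

$$
|y_{N-1}|^2=1+O(|y_0|+\varepsilon).
$$

By (17), the terms with $2\le j\le N-2$ in (11) add up to $O(\varepsilon^2)$. Thus

$$
\operatorname{Re}\mu\sum J_j|\eta_j|^2=-b_1|y_0|^2+2\varepsilon-F+O(\varepsilon|y_0|+\varepsilon^2). \tag{19}
$$

In case 1 the left side is nonnegative, so $y_0=O(\sqrt\varepsilon)$. The first equation of (18) then forces $F=O(\varepsilon^{3/2})$. In case 2 both bounds are immediate. So the right side of (19) equals $2\varepsilon-|y_0|^2+O(\varepsilon^{3/2})$. With $f=F\varepsilon^{-3/2}$, equation (18) gives

$$
|y_0|=\frac{f\sqrt\varepsilon\,(1+O(\varepsilon))}{|\zeta+O(\sqrt\varepsilon)|}.
$$

It follows that an eigenvalue with $\operatorname{Re}\mu\ge0$ must satisfy $f\le\sqrt2|\zeta|+O(\sqrt\varepsilon)$. Conversely, in case 2 the inequality $f\le\sqrt2|\zeta|-\mathrm{const}\sqrt\varepsilon$ implies $\operatorname{Re}\mu>0$.

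It remains to find $\max|\zeta|$ for bounded $f$. Pass to the variables $\sqrt{J_j}\,\eta_j$. By (17), the matrix $M/\varepsilon$ then differs from $A$ by $O(\varepsilon^{1/4})$ in the Frobenius norm, if the entry $A_{01}$ is replaced by zero. This modified matrix is antisymmetric, with eigenvalues $0$ and $2i\cos(m\pi/N)$ for $1\le m<N$.

Kahan's theorem [12] states that the eigenvalues of a Hermitian matrix and those of its perturbation by an arbitrary matrix $Z$ can be paired so that the sum of the squared distances is at most $2\|Z\|_F^2$. Applying it after multiplication by $i$, we get $\max|\zeta|=2\cos(\pi/N)+O(\varepsilon^{1/4})$. Since $2\cos(\pi/N)\ge1$, this proves:

**Theorem 4.** *There are absolute constants $\varepsilon_0$ and $K_2$ with the following property. For all $N\ge3$, $\varepsilon<\varepsilon_0$ and $0<F\le\varepsilon$, the locked state of the homogeneous resonant chain with all fluxes positive is*

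$$
\text{stable if }\ F\varepsilon^{-3/2}\ge2\sqrt2\cos\frac\pi N+K_2\varepsilon^{1/4},\qquad
\text{unstable if }\ F\varepsilon^{-3/2}\le2\sqrt2\cos\frac\pi N-K_2\varepsilon^{1/4}.
$$

For two oscillators the corresponding threshold is asymptotically $2\varepsilon^2$. Adding a third oscillator therefore changes its order of magnitude, while any further lengthening raises its leading term by less than a factor of two.

### 5.2. Locking from arbitrary initial phases

Now let $N$ be fixed and the $\kappa_j$ arbitrary. The set $\mathcal A=\{\frac12\le r_j\le2\}$ is mapped into its interior by the flow of (2). Every orbit that stays in $\mathcal A$ for all positive and negative times satisfies $r_j=1+O(\varepsilon)$. We work on these orbits.

Put $w_j=\cos\theta_j$. By (3),

$$
\psi_j'=-(k_{j-1}w_{j-1}+k_jw_j)+O(\varepsilon^2|w|).
$$

Consider $V=-\sum_{j=0}^{N-1}k_j\sin\theta_j$, the forced analogue of the conserved quantity of the phase lattice [7]. Its derivative telescopes:

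$$
V'=\sum_{j=1}^N(k_{j-1}w_{j-1}-k_jw_j)\psi_j'=-F^2w_0^2+O(\varepsilon^3|w|^2). \tag{20}
$$

As in the theory of boundary stabilization [13], we combine this with an observability inequality. We claim that there is $\gamma>0$, independent of $F$ and of small $\varepsilon$, such that on every interval $I$ of length $1/\varepsilon$

$$
\int_Iw_0^2\,d\tau\ge\gamma\int_I|w|^2\,d\tau . \tag{21}
$$

To prove the claim, use the time $\varepsilon\tau$ and put $\kappa_0=F/\varepsilon$, $\kappa_N=0$. Then

$$
\dot\theta=(Q+O(\varepsilon))w,\qquad \dot w_j=-\sin\theta_j\,\dot\theta_j,
$$

where $(Qw)_0=\kappa_0w_0+\kappa_1w_1$ and $(Qw)_j=\kappa_{j+1}w_{j+1}-\kappa_{j-1}w_{j-1}$ for $j\ge1$.

If (21) fails, there is a sequence of solutions on $[0,1]$ with $\varepsilon\to0$ and $\int w_0^2/\int|w|^2\to0$. By Gronwall's inequality, $\hat w=w/|w(0)|$ and $\theta$ are uniformly Lipschitz. Along a subsequence they converge uniformly, and $\kappa_0$ converges too. The limit satisfies

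$$
\dot{\hat w}_j=-\sin\theta_j\,(Q\hat w)_j,\qquad |\hat w(0)|=1,\qquad \hat w_0\equiv0 .
$$

Suppose $\hat w_0,\dots,\hat w_j$ vanish identically. Since $|w(0)|\le\sqrt N$, the limit has $\cos\theta_j\equiv0$, so $|\sin\theta_j|\equiv1$. Hence $(Q\hat w)_j\equiv0$, which gives $\hat w_{j+1}\equiv0$. By induction $\hat w\equiv0$, a contradiction. This proves (21).

Let $F\ge K_3\varepsilon^{3/2}$ with $K_3$ large. By (20) and (21), $V(\tau+1/\varepsilon)<V(\tau)$ unless $w\equiv0$. If $w\equiv0$, the phases are constant and the amplitude equations are contracting, so the orbit is an equilibrium. Thus $\int_\tau^{\tau+1/\varepsilon}V$ is a strict Lyapunov function on the maximal invariant subset of $\mathcal A$.

By Theorem 2 there are $2^N$ equilibria in $\mathcal A$, all hyperbolic. We use two standard facts [14]. First, if a strict Lyapunov function exists and there are finitely many fixed points, these points form the whole chain recurrent set. Second, the chain recurrent set contains all limit sets and is upper semicontinuous under perturbations of the map.

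A hyperbolic fixed point remains the only invariant set in a fixed small neighbourhood under $C^1$-small perturbations. Consequently:

> $(*)$ For every map of $\mathcal A$ that is $C^1$-close to the time-$\pi$ map of (2), each orbit converges to the continuation of one of the $2^N$ equilibria.

The stable manifolds of the $2^N-1$ unstable points have measure zero, so we obtain:

**Theorem 5.** *Let $K_3\varepsilon^{3/2}\le F\le\bar\kappa\varepsilon$. For all detunings in a neighbourhood of $\nu=0$, which depends on $\varepsilon$ and $F$, every solution of (2) starting in $\mathcal A$ converges to a locked state. Almost every such solution converges to the unique stable one.*

Theorem 4 shows that for $N\ge3$ the exponent $3/2$ in Theorems 2 and 5 cannot be improved.

## 6. Dynamics of the initial system

Fix all parameters except $\lambda$, and denote the vector field of (2) by $X$. The substitution of Section 2 is an exact change of variables in (1), and it puts the system in the standard form for averaging [15]. The map over one period of the force is therefore

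$$
\Pi=\mathrm{id}+\pi\lambda X+O(\lambda^2)
$$

on $\mathcal A$, together with its derivatives in the variables and parameters.

The fixed points of $\Pi$ are the zeros of $X+O(\lambda)$. Their multipliers are $1+\pi\lambda(\mu+o(1))$, where $\mu$ runs over the eigenvalues of the nearby equilibrium. If $\mu$ is simple, the corresponding multiplier $m$ satisfies $(|m|^2-1)/(2\pi\lambda)=\operatorname{Re}\mu+O(\lambda)$, and this relation can be differentiated in the parameters. Finally, $\Pi^{\lfloor1/\lambda\rfloor}$ tends in $C^1(\mathcal A)$ to the time-$\pi$ map of (2), so $(*)$ applies to it. This gives:

**Theorem 6.** *For sufficiently small $\lambda>0$ the following statements hold.*

1. *If the locked states of (2) are hyperbolic, they correspond one-to-one to the $2\pi/\omega$-periodic solutions of (1) with amplitudes in $\mathcal A$. The number of unstable directions is preserved.*
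2. *Within $O(\lambda)$ of each Andronov–Hopf point of Theorem 3, a pair of complex multipliers crosses the unit circle transversally.*
3. *Under the conditions of Theorem 5, almost every solution of (1) starting in $\mathcal A$ converges to the stable periodic solution.*

The admissible size of $\lambda$ depends on the other parameters, including $\varepsilon$ and $N$.

## 7. Conclusion

Inside the locking band, the locked states of a reactively coupled chain of any length lie on $2^{N-1}$ branches, each with one fold. When the force supplies enough power, exactly one state is stable, and the instability of the others is counted by the directions of the energy fluxes. Coexistence of stable locked states is possible only for $F^2<\sigma_0^2+K_1\varepsilon^3$. In that range the stability boundaries are given explicitly by the linear problem (12) and the forms (13).

The pair of oscillators studied in [10] is an exceptional case, because it has no oscillatory mode $\alpha_m$. Longer chains have such modes, and at resonance a homogeneous chain needs a force of order $\varepsilon^{3/2}$, rather than $\varepsilon^2$, to suppress them. A force of the same order already gives almost global synchronization.

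Several questions are not settled here. We have excluded the edges $|\sigma_j|=k_j$ of the band, which contain the in-phase and anti-phase tips of [10] and the free homogeneous chain of $N\ge3$ identical oscillators. We have also excluded, at small supplied power, branches of mixed sign on which (12) has a real spectrum with a multiple eigenvalue. The criticality of the Andronov–Hopf bifurcations and the quasi-periodic regimes beyond them remain to be analyzed.
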